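\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Optimal Regret for Uncoordinated Learning of Stable Matchings in General Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a two-sided market can learn a stable matching when each proposer observes only whether he is accepted and, if he is, a noisy reward. Etesami and Srikant showed that in hierarchical markets the exponential weight (EXP) algorithm does this without coordination, with a regret bound that is polylogarithmic in the horizon $T$ but exponential in the market size $n$. First, we give an uncoordinated algorithm whose regret in \emph{every} market is $O(n\Delta^{-2}\log T)$, where $\Delta$ is the preference gap. This order is optimal even for centralized algorithms. The players know neither $T$ nor $\Delta$, their clocks may drift, and late arrivals add only a term linear in the last arrival time. Then, we show that the same bound holds for the man-optimal stable matching when $T$ is known, and that with drifting clocks and unknown $T$ no polylogarithmic bound for that matching is possible. Finally, we construct a market in which EXP, tuned as by Etesami and Srikant, cycles forever with probability arbitrarily close to one. This refutes their global convergence conjecture for those tunings.
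\end{abstract}

\section{Introduction}

Stability is the standard requirement for an outcome of a two-sided market, and when preferences are known, the deferred acceptance algorithm of Gale and Shapley \cite{GS} finds a stable matching. On online labor or dating platforms, however, participants find out what they like only by being matched. They join at different times, and nobody tells them when to explore. It is natural to ask how much this lack of coordination costs.

We work in the marriage model of Etesami and Srikant \cite{ES}. Men propose in rounds, each woman accepts her best proposer, and an accepted man receives a noisy sample of his value for her. Regret is the expected number of rounds in which the proposals are not a stable matching. The main theorem of \cite{ES} bounds the regret of EXP in hierarchical markets by
\[
\tilde O\Big(\frac{n^3}{c^{n+2}}\log T+\frac{n^2}{c}\log^3T\Big),
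\]
where $c\le\Delta/8$ and the tuning uses both $c$ and $T$. That paper asks whether another uncoordinated algorithm can avoid the exponential factor, and what the information-theoretic limits are. It also conjectures that EXP converges to a stable matching in every market with arbitrarily high probability.

There are two main difficulties. A rejection is ambiguous, because the successful rival may be exploring or may intend to stay. Moreover, an algorithm that does not know the horizon must undo its occasional mistakes without a common restart, and uncoordinated repair by best responses can take exponential time \cite{AGMRV}. We resolve the first difficulty by spreading exploration so thinly that acceptance frequencies separate the two cases. For the second, a man who finds that he has passed over a better available woman withdraws for a long time. A pigeonhole argument then shows that the market repairs itself in polynomial time.

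\subsection{Related Work}

With coordination, the rate $O(n\Delta^{-2}\log T)$ is known for general markets, for the reward regret of each player. The algorithms of \cite{ZWF,KL} attain it using common phases, together with messages sent through collisions or public observation of matches. Basu et al.\ \cite{BSS} obtain $O(\log^{1+\varepsilon}T)$ with common phases and an unknown horizon. A lower bound of order $n\Delta^{-2}\log T$ is due to Sankararaman et al.\ \cite{SBS}.

Without coordination, the bounds of \cite{MMS,ES} require structured markets and are exponential in $n$. The bound of \cite{LRMJ} covers general markets, but it is exponential in $n^4$ and needs public observation of matches. The general-market results of \cite[Theorem 6]{ES} and \cite{SFM} give convergence without a rate. Interviews and public signals permit stronger guarantees \cite{MWXBH}, but they are not available in our model.

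The closest recent work is by Chen, Gao and Zhang \cite{CGZ}. Their players know neither the horizon nor a global time, and the expected number of rounds spent away from the man-optimal matching is $O(t_*+n^4\Delta^{-2}\log T)$, where $t_*$ is the time of the last arrival or departure. Their lower bound is $\Omega(n\Delta^{-2}\log T)$. Their model is broader than ours, since it includes departures and learning on both sides. Their protocols synchronize the players through proposals to designated arms and then rely on exact local clocks. In the one-sided model we remove the factor $n^3$ between these bounds, and we use no synchronization. Our benchmark agrees with theirs whenever the stable matching is unique, and Theorem \ref{thm:impossible} shows that in general a weaker benchmark is unavoidable once clocks drift.

Several of our ingredients have precedents. Uniform exploration followed by occupation of an arm is used in \cite{RSS}. Discarding arms after frequent collisions appears in \cite{BSS}, and occasional probing of occupied arms by asynchronous players appears in \cite{FZLW}. Letting matched men settle before unmatched men propose is the idea behind the short paths to stability in \cite{AGMRV} and the good states of \cite{ES}. Self-stabilizing marriage algorithms with direct communication are studied in \cite{LMB}. Our counterexample for EXP is in the spirit of Shapley's cycle for fictitious play \cite{Sh}.

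\subsection{Contributions and Organization}

Our results are as follows.
\begin{itemize}
\item[(i)] We give an uncoordinated algorithm with regret $O(D+n\Delta^{-2}\log T)$ in every market and for every $T\ge2$, where $D$ is the last arrival time (Theorem \ref{thm:main}). The men need to know only $n$. They use no identities, no common names for the women and no common schedule. A finite-time version of the known lower bound shows that the rate is optimal (Proposition \ref{prop:lower}). The absolute constants are large, and we have not tried to reduce them.
\item[(ii)] If $T$ is known, the same bound holds relative to the man-optimal matching. If $T$ is unknown and clocks can drift, no algorithm has polylogarithmic regret relative to that matching (Theorem \ref{thm:impossible}).
\item[(iii)] We construct a market with $n=62$ in which EXP does not converge and has linear regret, under both families of tunings in \cite{ES} (Theorem \ref{thm:exp}).
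\end{itemize}

Section \ref{sec:model} sets up the problem. Section \ref{sec:upper} presents and analyzes the algorithm, Section \ref{sec:limits} proves the lower bounds, and Section \ref{sec:exp} treats EXP. Section \ref{sec:conclusion} lists open questions. One technical proof is deferred to the Appendix.

\section{Problem Formulation}\label{sec:model}

\subsection{Markets with Unknown Preferences}

There is a set $W$ of $n\ge2$ women and a set $M$ of at most $n$ men. Woman $w$ has a strict ranking $>_w$ of the men. Man $m$ has values $\mu_{mw}\in(0,1]$, which he does not know, and
\[
\Delta=\min_{m,\;w\ne w'}|\mu_{mw}-\mu_{mw'}|>0 .
\]
Note that $\Delta\le1/(n-1)\le2/n$. A matching assigns distinct women to all men. It is \emph{stable} if there is no pair $(m,w)$ such that $m$ prefers $w$ to his partner while $w$ is unmatched or prefers $m$ to hers. Deferred acceptance produces the \emph{man-optimal} stable matching, which among stable matchings is best for every man and worst for every woman \cite{GS,GI}.

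In each round $t=1,2,\ldots$ every man in the market proposes to one woman, and each woman accepts her best proposer. An accepted man observes an independent reward in $[0,1]$, drawn from a distribution with mean $\mu_{mw}$. A rejected man learns only that he was rejected.

\subsection{Timing and Regret}

To give the absence of coordination a precise meaning, we deny the men any reliable common time. Each man enters in some round at most $D$ and then stays. Some rounds are \emph{idle} for him. In an idle round he makes a default proposal, drawn from a distribution determined by his memory, and his memory does not change. In particular, his clock does not advance. His other rounds are \emph{recorded}, and he is never idle in two consecutive rounds.

The entry times and idle rounds form the \emph{timing}. It is fixed in advance, arbitrary otherwise, and unknown to the men. The model of \cite{ES} is the case $|M|=n$, $D=1$, with no idle rounds.

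\begin{definition}
The \emph{regret} $R(T)$ is the expected number of rounds $t\le T$ in which the proposals do not form a stable matching of the whole market. The \emph{man-optimal regret} $R^*(T)$ is the expected number of rounds $t\le T$ in which they do not form the man-optimal one.
\end{definition}

Hierarchical markets have a unique stable matching, so there both quantities equal the regret of \cite{ES}.

\section{Optimal Regret for General Markets}\label{sec:upper}

\subsection{Algorithm Design and Preliminaries}

Fix $\delta\in(0,\frac12]$; the choice $\delta=\frac12$ is always allowed. Throughout this section $\kappa$ is a sufficiently large absolute integer constant, and $O(\cdot)$ hides only absolute constants. Logarithms are natural. Put
\[
S=\Big\lceil\kappa^2n^3\log\frac n\delta\Big\rceil,\qquad \ell=\lceil\log n\rceil,\qquad A=e^{40\ell},\qquad H=\frac{n}{\Delta^2}\log\frac{n}{\delta\Delta}.
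\]
Then $n^{40}\le A\le n^{98}$ and $S=O(H)$. The quantity $H$ is used only in the analysis.

Each man divides his own time into blocks, and during a block he is either \emph{free} or \emph{holds} a woman. Holding is a private decision, so several men may hold the same woman. A free man explores uniformly. A holder proposes to the woman he holds, apart from a short \emph{audit} of one other woman. Algorithm \ref{alg} gives the details.

\begin{algorithm}[t]
\caption{An Uncoordinated Algorithm for Man $m$}\label{alg}
\textbf{Input:} $n$ and $\delta$. The man starts free and not ready, with deadline $z=0$. His clock starts at $S$ and advances by one in each recorded round. He keeps the number $N_w$ and the mean $\bar\mu_w$ of all rewards recorded from each woman $w$, and he fixes a private cyclic order of $W$.

\smallskip
\textbf{For} each block, let $s$ be the clock at its start, and let $u$ be the next woman in the cyclic order. The block lasts $h=\lceil s/n^2\rceil$ recorded rounds and uses the radii
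\[
r_w=\sqrt{\log(N_ws^\kappa/\delta)/N_w}\qquad(r_w=\infty\text{ if }N_w=0).
\]
A woman \emph{tested at rate $\theta$} is \emph{open} if she accepts him in at least $\theta h/5$ of these $h$ rounds.
\begin{itemize}
\item \textbf{If he is free,} he proposes uniformly at random, also in idle rounds. Every woman is tested at rate $1/n$. At the end of the block he becomes \emph{ready}, permanently, if $|\bar\mu_v-\bar\mu_w|>2(r_v+r_w)$ for all distinct open $v,w$. Then, if he is ready, his clock is at least $z$, and some woman is open, he starts to hold the open woman with the largest $\bar\mu_w$.
\item \textbf{If he holds $w$,} she is tested at rate $1$. If $u\ne w$, he audits $u$, who is tested at rate $1/(10n)$. While the audit runs, in each recorded round he \emph{probes} (proposes to) $u$ with probability $1/(10n)$. All his other proposals go to $w$. Let $Z$ be the number of rejected probes minus four times the number of accepted probes in this block. Before each recorded round he stops the audit, for the rest of the block, if
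\[
\text{(i)}\ \ Z=\kappa\qquad\text{or}\qquad\text{(ii)}\ \ \bar\mu_u+r_u<\bar\mu_w-r_w .
\]
At the end of the block, if $u$ is open and $\bar\mu_u>\bar\mu_w$, he \emph{pauses}: he releases $w$ and sets $z$ to $A$ times his clock. Otherwise, he releases $w$ if she is not open. A man who releases is free.
\end{itemize}
\end{algorithm}

\begin{definition}
Woman $w$ is \emph{blocked} for $m$ in a round if some man $m'>_wm$ holds her. A holder is \emph{content} if every woman he prefers to the one he holds is blocked for him. The market is \emph{orderly} from time $t$ if, from then on, every holder is content, nobody pauses, and a woman who is blocked for a man stays blocked for him.
\end{definition}

\begin{lemma}\label{lem:accept}
Given the past, a proposal of $m$ to $w$ is accepted with probability at most $1/10$ if $w$ is blocked for $m$, and with probability at least $1/3$ otherwise.
\end{lemma}
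\begin{proof}
Given the past, the proposals are independent. A holder of $w$ proposes to her with probability at least $9/10$. Any other man does so with probability at most $1/n$, and $(1-1/n)^{n-1}\ge1/3$.
\end{proof}

We call a block of $m$ with starting clock $s$ \emph{accurate} if the following hold.
\begin{itemize}
\item[(A1)] A tested woman who is blocked for $m$ throughout the block is not open.
\item[(A2)] A tested woman who is unblocked for $m$ throughout the block is open, unless she is audited and the audit is stopped.
\item[(A3)] For all $w$ and all $N\ge1$, the mean of the first $N$ rewards of $m$ from $w$ is within $\sqrt{\log(Ns^\kappa/\delta)/N}$ of $\mu_{mw}$.
\end{itemize}
Condition (A3) concerns the whole infinite sequence of rewards, and its bound decreases in $N$. It implies the following:
\begin{equation}\label{eq:sep}
\text{if }v\ne w\text{ and }r_v,r_w\le\Delta/7,\text{ then }\bar\mu_v,\bar\mu_w\text{ are correctly ordered and }|\bar\mu_v-\bar\mu_w|>2(r_v+r_w).
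\end{equation}

\begin{lemma}\label{lem:accurate}
For $x\ge S$, the probability that some block of some man has starting clock at least $x$ and is inaccurate is at most $\delta x^{-\kappa/2}$.
\end{lemma}
\begin{proof}
Consider a woman tested at rate $\theta\ge1/(10n)$. By Lemma \ref{lem:accept}, a recorded round yields an acceptance by her with conditional probability at most $0.1\theta$ while she is blocked. This probability is at least $0.3\theta$ while she is unblocked and her test is running. By comparison with binomial variables and Chernoff's bound, each of (A1) and (A2) fails for her with probability at most $e^{-\theta h/60}\le e^{-s/(600n^3)}$. By Hoeffding's inequality, (A3) fails with probability at most $n\sum_N2(Ns^\kappa/\delta)^{-2}\le4n\delta^2s^{-2\kappa}$.

Let $y=s/n^3\ge\kappa^2\log(n/\delta)\ge\kappa^2$. Then
\[
\log(4ns^\kappa/\delta)\le y\big(2/\kappa^2+3/\kappa+2(\log\kappa)/\kappa\big)\le y/600 .
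\]
So the block is inaccurate with probability at most $\delta s^{-\kappa}$. It remains to sum over the men and over the integers $s\ge x\ge n^3$.
\end{proof}

The rounds that a block occupies are determined by the timing. We say that a block ends, and that the resulting release or pause occurs, at its last recorded round. Put
\[
t_\circ=2(D+S),\qquad\rho=1+6/n^2 .
\]
At a time $t\ge t_\circ$ every clock lies in $[t/4,2t]$. Hence the current block of any man has starting clock at least $t/8$ and occupies at most $6t/n^2$ rounds. Consequently,
\begin{equation}\label{eq:step}
\text{a block begun by time $t\ge t_\circ$ ends before $\rho t$, and the next one begins by $\rho t$.}
\end{equation}
We use \eqref{eq:step} repeatedly. We never need the blocks of different men to be aligned.

\subsection{Performance of Algorithm \ref{alg} for General Markets}

Let $\sigma$ be the first time, at least $t_\circ$, such that every block ending after $\sigma$ is accurate and the holdings form the same stable matching in all rounds from $\sigma$ on. The analysis has three steps.
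\begin{itemize}
\item If all blocks are accurate, the men learn their rankings in parallel and then carry out deferred acceptance. This gives $\sigma=O(D+H)$ (Lemmas \ref{lem:da} and \ref{lem:good}).
\item From an arbitrary state, the pauses restore order after time has grown by a factor polynomial in $n$ (Lemma \ref{lem:recover}). Errors are rare enough to pay for this factor (Lemma \ref{lem:sigma}).
\item After $\sigma$, only probes cause regret. We count them in Theorem \ref{thm:main}.
\end{itemize}

\begin{lemma}\label{lem:da}
Let $t\ge t_\circ$. Suppose that all blocks ending after $t$ are accurate, that the market is orderly from $t$, and that at time $t$ every man is ready and has reached his deadline. Then $\sigma\le e^{18}t$.
\end{lemma}
\begin{proof}
The set of blocked pairs only grows, and it has fewer than $n^2$ elements. So it is constant on some interval $[t',\rho^3t']$ with $t\le t'$ and $\rho^3t'\le\rho^{3n^2}t\le e^{18}t$.

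Consider a block inside this interval. By (A1) and (A2), a holder keeps his woman exactly when she is unblocked for him. A free man takes an unblocked woman; one exists because the others hold at most $n-1$ women. Each man completes two blocks inside the interval, so at its end every man holds a woman who is unblocked for him.

These women are distinct, since of two men holding the same woman one is blocked. All men are content, so the matching is stable. As long as it persists, (A2) prevents every release. Hence it persists forever.
\end{proof}

\begin{lemma}\label{lem:good}
On the event $\mathcal G$ that all blocks are accurate, $\sigma=O(D+H)$ and the final matching is man-optimal.
\end{lemma}
\begin{proof}
We show by induction on the rounds that the market is orderly from the start. Suppose it has been so up to the current round. By (A2) and (A1), a woman who was not open in a free block of $m$ has been blocked for him ever since, and is not open in any later block of $m$.

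Let $W_m$ be the set of open women in the block in which $m$ became ready, and let $r_v$ be the radii at that moment. For distinct $v,w\in W_m$, readiness and (A3) give $|\mu_{mv}-\mu_{mw}|>r_v+r_w$. By (A3) for that same block, all later estimates are within these radii of the true values. So $m$ orders $W_m$ correctly from then on, and every woman who is open later belongs to $W_m$. Three consequences complete the induction.
\begin{itemize}
\item When $m$ takes a woman, each woman he prefers was not open, and so is blocked. Thus he is content.
\item A pause would require an open woman whom he truly prefers to the one he holds. She is blocked throughout the block, contrary to (A1).
\item If $m$ releases $w$, then by (A2) she was blocked for him during the block, and so she still is. Thus the best holder of a woman never leaves, and blocked pairs stay blocked.
\end{itemize}

Suppose that $m$ ends a block after $x$ recorded rounds in all, without having been ready before. A woman open in this block was open in all the earlier ones. So $N_w\ge x/(5n)$ and $r_w^2\le5n\log(x(S+x)^\kappa/\delta)/x$. This is at most $\Delta^2/49$ once $x$ exceeds a constant multiple of $H$. By \eqref{eq:sep}, all men are ready by time $O(D+H)$, and Lemma \ref{lem:da} bounds $\sigma$.

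Finally, let $\pi$ be any stable matching. We claim that $\pi(m)$ is never blocked for $m$. Otherwise, consider the first time this happens to any man, when some $m'$ takes $w=\pi(m)$ with $m'>_wm$. By stability, $m'$ prefers $\pi(m')$ to $w$. So $\pi(m')$ was blocked for $m'$ during his preceding free block, which is earlier, a contradiction. As all men end up content, each does at least as well as in $\pi$.
\end{proof}

We now turn to recovery. Let $\bar t=Cn^2(D+H)\ge8t_\circ$, where $C$ is a large absolute constant. Consider a block that contains a round $t\ge\bar t$. A woman who is held in it was open in the preceding block, whose starting clock is at least $t/16$. So any woman who is open or held in the block has $N_w\ge t/(800n^3)$ at its end, and hence $r_w\le\Delta/7$. By \eqref{eq:sep},
\begin{equation}\label{eq:late}
\begin{gathered}
\text{at the end of an accurate block ending after $\bar t$, the open and held women}\\
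\text{are correctly ordered, and the man is ready.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:recover}
For every $t\ge\bar t$ there is an event $\mathcal U_t$, determined by the rounds before $At$, whose probability given the rounds before $t$ is at most $A^{-10}$ and which has the following property. If $\mathcal U_t$ does not occur and all blocks ending after $t$ are accurate, then $\sigma\le A^3t$.
\end{lemma}
\begin{proof}
Let $L=4n\ell$ and $B=\rho^{(n+1)L}\le e^{36\ell}\le A/8$. Cut $[t,Bt)$ into $n+1$ \emph{stretches} of the form $[t',\rho^Lt')$. For each stretch put
\[
t_a=\rho^nt',\qquad t_b=\rho^{n\ell+2}t_a,
\]
so that $\rho t_b\le\rho^Lt'$. By \eqref{eq:step}, the first $n\ell$ blocks of a man that begin after $\rho t_a$ all end before $t_b$. Each woman plays the role of $u$ in exactly $\ell$ of them.

Call a block a \emph{miss} if its audit is stopped by rule (i) although the audited woman is unblocked throughout. While she is unblocked, $(4/3)^Z$ is a supermartingale, because
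\[
\tfrac23\cdot\tfrac43+\tfrac13\big(\tfrac34\big)^4<1 .
\]
So a block is a miss with conditional probability at most $(3/4)^\kappa$. Let $\mathcal U_t$ be the event that for some stretch, man and woman, all $\ell$ of the above blocks are misses. Its conditional probability is at most $(n+1)n^2(3/4)^{\kappa\ell}\le A^{-10}$.

Now assume the hypotheses of the last sentence of the lemma. A man who pauses after time $t$ has deadline at least $At/4\ge2Bt$, so he holds nobody before time $Bt$. Thus each man pauses at most once in $[t,Bt)$, and \emph{some stretch contains no pause}. Fix such a stretch. Let $t_p\ge\rho t_b$ be the time of the first pause after its start $t'$, with $t_p=\infty$ if there is none.

\emph{Step 1: between $t_a$ and $t_p$, blocked pairs stay blocked.} We show by induction on $i$ that the $i$th man on the list of $w$ cannot release $w$ at a time in $[\rho^it',t_p)$ while he is her best holder. If he did, his block would have begun after $\rho^{i-1}t'$. By (A2), $w$ was blocked for him in some round of that block, and she is not blocked in its last round. So in between, a best holder of rank less than $i$ released her. This is impossible for $i=1$, and for $i>1$ it contradicts the induction hypothesis.

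\emph{Step 2: between $t_b$ and $t_p$, every holder is content.} Let $m$ hold $w$ in such a round. Suppose first that he took her after a free block that began after $t_a$. By \eqref{eq:late}, the women he prefers were not open in that block. By (A2) and Step 1, they are still blocked.

Otherwise, he has held $w$ since time $\rho t_a$. Suppose that he prefers a woman $u$ who is now unblocked. By Step 1, she has been unblocked since $t_a$. Consider his $\ell$ audits of $u$ singled out above. By (A3), none is stopped by rule (ii). They are not all misses, so one of them is never stopped. By (A2) and \eqref{eq:late}, that audit causes a pause before $t_b$, a contradiction.

\emph{Step 3: $t_p=\infty$.} A block ending at $t_p\ge\rho t_b$ began after $t_b$. If it ends in a pause, then the audited woman is open and, by \eqref{eq:late}, truly better than the held one. By Step 2 she is blocked throughout the block, contrary to (A1).

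So the market is orderly from $t_b<Bt$. All deadlines are at most $2ABt$, so they are reached by time $8ABt$. By then all men are ready, by \eqref{eq:late}. Lemma \ref{lem:da} gives $\sigma\le8e^{18}ABt\le A^3t$.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $\E[\sigma]=O(D+H)$.
\end{lemma}
\begin{proof}
Let $j\ge0$. Suppose that $\sigma>A^{2j+3}\bar t$. By Lemma \ref{lem:recover}, either some block ending after $A^j\bar t$ is inaccurate, or $\mathcal U_{A^i\bar t}$ occurs for all $i=j,\ldots,2j$. Such a block has starting clock at least $A^jS$, and $S^{\kappa/2}\ge A^{10}$. So Lemmas \ref{lem:accurate} and \ref{lem:recover} give
\begin{equation}\label{eq:tail}
\PP\{\sigma>A^{2j+3}\bar t\}\le2A^{-10(j+1)} .
\end{equation}
Lemma \ref{lem:accurate} also gives $\PP(\mathcal G^c)\le A^{-10}$. Therefore
\[
\E[\sigma\mathbf 1_{\mathcal G^c}]\le A^3\bar t\,A^{-10}+\sum_{j\ge0}A^{2j+5}\bar t\cdot2A^{-10(j+1)}\le\bar t/A=O(D+H).
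\]
On $\mathcal G$ we use Lemma \ref{lem:good}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let every man follow Algorithm \ref{alg}. In every market, under every timing, and for all $T\ge1$,
\[
R(T)=O\Big(D+\frac{n}{\Delta^2}\log\frac T\delta\Big)\qquad\text{and}\qquad R^*(T)=O\Big(D+\frac{n}{\Delta^2}\log\frac T\delta\Big)+\delta T .
\]
With probability one, the holdings eventually form a fixed stable matching. With probability at least $1-\delta$, it is the man-optimal one and is reached by time $O(D+H)$.

In particular, for $T\ge2$, the choice $\delta=\frac12$ gives $R(T)=O(D+n\Delta^{-2}\log T)$ without knowledge of $T$, and the choice $\delta=1/T$ gives the same bound for $R^*(T)$.
\end{theorem}
\begin{proof}
The statements about the holdings follow from Lemmas \ref{lem:accurate}, \ref{lem:good} and \ref{lem:sigma}. For both regret bounds it suffices to bound the expected number of rounds $t\le T$ in which the proposals differ from the final matching. This number is at most $T$, so we may assume $T\ge n/\Delta^2$. Then
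\[
H=O\big(n\Delta^{-2}\log(T/\delta)\big),\qquad\Lambda:=\log\big(T(S+T)^\kappa/\delta\big)=O(\log(T/\delta)).
\]
Up to time $T$, every radius satisfies $r_w^2\le\Lambda/N_w$.

Let $w$ be the final partner of $m$. She is open in every block of his that begins after $\sigma$, so $N_w$ grows by at least a tenth of the number of rounds that the block occupies. Hence $r_w\le\Delta/4$ between time $\sigma'=\rho(\rho\sigma+160\Lambda/\Delta^2)$ and time $T$. We count all rounds up to $\rho\sigma'$ as errors, at an expected cost of $O(D+H+\Lambda/\Delta^2)$. Any later error is a probe in a block that begins after $\sigma'$.

The clock grows by a factor at least $1+1/n^2$ in each block. So a man begins $O(n^2\log T)$ blocks by time $T$. We distinguish two kinds of audits.

\emph{Case I: the audited woman $u$ is blocked.} In any audit, consider the probes made before the first round in which $u$ is unblocked. Each raises $Z$ by at least $0.9-0.4=\frac12$ in conditional expectation, and $Z\le\kappa$ always. By optional stopping, their expected number is at most $2\kappa$. This bound involves no conditioning on $\sigma$. So Case I contributes $O(n^2\log T)$ probes per man in expectation.

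\emph{Case II: $u$ is unblocked.} By stability, $g_u:=\mu_{mw}-\mu_{mu}\ge\Delta$. When $m$ probes $u$, rule (ii) does not apply, so (A3) gives $2r_u+2r_w\ge g_u$. Thus $r_u\ge g_u/4$, and $N_u\le16\Lambda/g_u^2$. The $i$th smallest of the numbers $g_u$ is at least $i\Delta$. So the number of accepted probes of this kind is at most
\[
\sum_{i<n}\Big(\frac{16\Lambda}{i^2\Delta^2}+1\Big)\le\frac{27\Lambda}{\Delta^2}+n .
\]
By rule (i), each audit contains at most $\kappa$ rejected probes beyond four times its accepted ones. So Case II contributes $O(\Lambda/\Delta^2+n^2\log T)$ probes per man.

Summing over the men gives $O(D+H+n\Lambda/\Delta^2+n^3\log T)$. Since $n^2\le4/\Delta^2$, this is the stated bound.
\end{proof}

\begin{remark}\label{rem:depart}
Lemma \ref{lem:recover} assumes nothing about the earlier holdings or the earlier errors. Suppose that men may also leave, that at most $n$ are present at a time, and that $D$ is the last time anyone enters or leaves. Then \eqref{eq:tail} still holds for the remaining men and gives $\E[\sigma]=O(A^3\bar t)$. The same count of probes yields $R(T)\le n^{O(1)}(D+H)+O(n\Delta^{-2}\log(T/\delta))$.
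\end{remark}

\section{Limits of Uncoordinated Learning}\label{sec:limits}

The term $D$ in Theorem \ref{thm:main} is needed, since there is no matching of the whole market before the last man enters. The other term is needed as well. The following is a finite-time form of the lower bounds in \cite{SBS} and \cite[Claim 1]{CGZ}, included for completeness.

\begin{proposition}\label{prop:lower}
Let $\Delta\le1/(2n)$ and $T\ge(n/\Delta^2)^2$. For every algorithm, even a centralized one that knows $T$ and $\Delta$, there is a hierarchical market with gap $\Delta$ in which $R(T)\ge n\log T/(128\Delta^2)$.
\end{proposition}
\begin{proof}
Let all women rank the men as $m_1>\cdots>m_n$. Such markets are hierarchical and have a unique stable matching. Rewards are Bernoulli. In the base market $\mu_{m_kw_k}=\frac12$, and the other values of $m_k$ are $\frac12-i\Delta$ for $1\le i<n$, with $\mu_{m_kw_n}=\frac12-\Delta$ when $k<n$. For $k<n$, market $k$ differs only in that $\mu_{m_kw_n}=\frac12+\Delta$, which changes the stable matching. Let $R$ be the largest regret among these $n$ markets.

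In the base market, every round in which $w_n$ accepts a man other than $m_n$ is an error. So for some $k<n$ she accepts $m_k$ at most $R/(n-1)$ times in expectation. Each such reward contributes at most $16\Delta^2$ to the divergence between the laws $\PP$ and $\PP'$ of the history in the base market and in market $k$. Hence $\mathrm{KL}(\PP,\PP')\le32\Delta^2R/n$.

Let $E$ be the event that the base matching is proposed more than $T/2$ times. The Bretagnolle--Huber inequality $\PP(E^c)+\PP'(E)\ge\frac12e^{-\mathrm{KL}(\PP,\PP')}$ \cite[Theorem 14.2]{LS} gives $R\ge\frac T8\exp(-32\Delta^2R/n)$. If the claim failed, we would get $T^{3/4}/8\le R\le\sqrt T\log T/128$, which is false.
\end{proof}

It is natural to ask whether the term $\delta T$ in the bound for $R^*$ can be removed, so that the man-optimal matching is learned without knowing the horizon. With exact clocks, logarithmic man-optimal regret is attainable \cite{CGZ}. With drifting clocks it is not.

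\begin{theorem}\label{thm:impossible}
There are two markets with $n=2$ and $\Delta=\frac14$ for which the following holds. For no algorithm are there constants $c$ and $T_0$ such that $R^*(T)\le(\log T)^c$ for all $T\ge T_0$, in both markets and under every timing with $D=1$.
\end{theorem}
\begin{proof}
Woman $w_i$ prefers $m_i$. Rewards are Bernoulli, with $\mu_{m_1w_1}=\mu_{m_2w_2}=\frac12$ and $\mu_{m_1w_2}=\frac34$. The value $\mu_{m_2w_1}$ is $\frac14$ in the first market and $\frac34$ in the second.

Say that $m_i$ \emph{strays} when he does not propose to $w_i$, and call a round in which both men stray a \emph{meeting}. A man who does not stray is always accepted, and a man who strays is accepted only in a meeting. The man-optimal matching has no stray in the first market, and it is a meeting in the second.

Suppose that the bound holds, with $c\ge1$. For a large integer $t$ put
\[
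T=\lceil\exp((\log t)^{c+1})\rceil,\qquad N=10(\log2t)^c,\qquad K=\lceil10(\log T)^c\rceil,\qquad x=\lfloor t/(2K)\rfloor .
\]
Then $N=o(\log T)$ and $K^2/x\to0$ as $t\to\infty$.

Consider the first market with no idle rounds. Among $K$ disjoint slots of $2x$ consecutive rounds in $[t,2t)$, some slot contains a stray with probability at most $1/10$. Fix this slot. Now let $m_1$ be idle in $U$ alternate rounds of the slot, where $U$ is uniform on $\{1,\ldots,x\}$.

Fix the reward sequences and the random choices of the men, indexing the choices for recorded rounds by each man's own count of such rounds. Count the recorded rounds of $m_i$ from the start of the slot. Let $I_i$ be the set of counts at which he would stray if all his strays from then on were rejected. These sets do not depend on $U$.

With probability at least $9/10$, neither set has an element at most $2x$. In that case $m_2$ does not stray in the slot, so the slot contains no meeting. After the slot, and up to the first meeting, the men stray at the times $I_1+U$ and $I_2$, measured from the start of the slot. A meeting by time $T$ then requires one of two events:
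\begin{itemize}
\item $U$ is the difference of one of the first $K$ elements of $I_2$ and one of the first $K$ elements of $I_1$. This has probability at most $K^2/x$.
\item Some man strays more than $K$ times by time $T$. By the assumed bound and Markov's inequality, this has probability at most $1/10$.
\end{itemize}
Also, more than $N$ meetings occur before time $2t$ with probability at most $1/10$. So for large $t$ there is a value of $U$ for which the event $E$, that at most $N$ meetings occur by time $T$, has probability at least $\frac12$.

Keep this timing and pass to the second market. The markets differ only in the rewards of $m_2$ from $w_1$. These are received only in meetings, and each changes the likelihood by a factor at least $\frac13$. So $E$ now has probability at least $\frac123^{-N}$, and
\[
R^*(T)\ge\tfrac123^{-N}(T-N)=T^{1-o(1)},
\]
a contradiction.
\end{proof}

\section{Nonconvergence of EXP in General Markets}\label{sec:exp}

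In this section $D=1$ and there are no idle rounds. Under EXP, man $m$ keeps scores $\hat L_{mw}$, initially zero. In round $t$ he forms the distribution $X^t_{mw}\propto\exp(\eta^t\hat L^{t-1}_{mw})$ and proposes according to $\hat X^t_m=(1-\gamma^t)X^t_m+\frac{\gamma^t}{n}\mathbf 1$. If $w$ accepts him, he adds the reward divided by $\hat X^t_{mw}$ to her score.

Two families of tunings appear in \cite{ES}, each with a confidence parameter $\delta$. We truncate $\gamma^t$ at $1$ so that $\hat X^t_m$ is a distribution.
\begin{itemize}
\item[(I)] $\eta^t=t^{-1/2}$ and $\gamma^t=\min\{1,J(\log t)/t\}$, where $J=\frac{4n}c\log\frac1\delta$ and $c>0$ is fixed. This is the tuning of their Theorem 3.
\item[(II)] $\eta^t=c_1t^{-\alpha}/\log(t/\sqrt\delta)$ and $\gamma^t=\min\{1,c_2t^{-\beta}\}$, with fixed $\alpha,\beta\in(0,1)$ and $c_1,c_2>0$. This is the form proposed in their Remark 5.
\end{itemize}

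\subsection{The Market}

Let $k=30$ and $\epsilon=10^{-3}$, and let $\xi,\lambda>0$ be small constants fixed below. The men are $p_i,q_i$ $(1\le i\le k)$, $b$ and $d$. The women are $w_i,z_i$ $(1\le i\le k)$, $y$ and $z$. Indices are taken modulo $k$, and $n=62$. Rewards are deterministic.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{man}&\text{values}&\text{woman}&\text{top of her list}\\\hline
p_i\ (i\ne k)&w_i:1,\ \ w_{i+1}:\frac14&w_i\ (i\ne1)&p_{i-1}>q_i>p_i\\
p_k&w_k:1,\ \ y:\frac12,\ \ w_1:\frac14&w_1&b>p_k>q_1>p_1\\
q_i&w_i:1,\ \ z_i:\frac12&z_i&q_i\\
b&y:1,\ \ w_1:1-\xi&y&d>b>p_k\\
d&z:1,\ \ y:1-\lambda&z&d
\end{array}
\]
The unlisted values are distinct numbers in $(0,\epsilon)$, and the unlisted men come below the listed ones in any order.

Deferred acceptance matches $p_i$ to $w_{i+1}$, $q_i$ to $z_i$, $b$ to $y$ and $d$ to $z$. This gives $w_2$ her first choice in the stable matching that is worst for her. So \emph{every stable matching pairs $p_1$ with $w_2$}.

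The mechanism is as follows. When $p_{i-1}$ leaves $w_i$, man $p_i$ responds first. He moves up to $w_i$ and leaves $w_{i+1}$ vacant. Later $q_i$ responds and pushes him back. So a vacancy travels around the ring, and by the time it returns, the scores from its last visit have become negligible. The men $b$ and $d$ serve only to launch one such vacancy.

\subsection{Analysis of the Dynamics}

For real $t\ge0$ put $\hat X(t)=\hat X^{\lfloor t\rfloor+1}$, and define the \emph{mean scores}
\[
Y_{mw}(t)=\mu_{mw}\int_0^t\prod_{m'>_wm}\big(1-\hat X_{m'w}(\tau)\big)\,d\tau .
\]
The next lemma, proved in the Appendix, contains all that we need about the noise and the tunings.

\begin{lemma}\label{lem:cool}
For each $\alpha\in(0,1)$ there are $\xi,\lambda\in(0,\epsilon)$ such that, under (I) and under (II) with this $\alpha$, the following holds with probability tending to one as $\delta\to0$. There are times $t_c>0$ and $T_0\ge5^kt_c/\epsilon$ such that:
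\begin{itemize}
\item[(a)] for $t\ge t_c$, each man puts total probability at most $\epsilon$ on the women whose mean scores are at least $\epsilon\xi t$ below his largest;
\item[(b)] $\hat X_{bw_1}\ge1-\epsilon$ on $[t_c,T_0)$, and $\hat X_{by}\ge1-\epsilon$ on $[1.01T_0,\infty)$;
\item[(c)] $\int_0^{T_0}\hat X_{dy}\le\epsilon T_0$.
\end{itemize}
\end{lemma}

We work on this event, and the rest of the argument is deterministic. Say that $p_i$ is \emph{home} when $\hat X_{p_iw_{i+1}}\ge1-\epsilon$, and \emph{away} when $\hat X_{p_iw_{i+1}}\le\epsilon$. Let $u_i=\prod_{m>_{w_i}q_i}(1-\hat X_{mw_i})$ be the availability of $w_i$ to $q_i$, and put
\[
Q_i(t)=Y_{q_iw_i}(t)=\int_0^tu_i,\qquad P_i(t)=Y_{p_iw_i}(t)=\int_0^tu_i\,(1-\hat X_{q_iw_i})\le Q_i(t).
\]
If $p_{i-1}$ is home, then $u_i\le\epsilon$. If he is away and $t\ge1.01T_0$, then $u_i\ge0.998$.

By (b), for $t\ge1.01T_0$ the other scores of $p_k$ satisfy
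\begin{equation}\label{eq:pk}
\tfrac14(1-\epsilon)(t-1.01T_0)\le Y_{p_kw_1}(t)\le\tfrac t4,\qquad Y_{p_ky}(t)\le\tfrac12(1.01T_0+\epsilon t).
\end{equation}
Also $Y_{q_iz_i}(t)=t/2$ for all $i$, and $Y_{p_iw_{i+1}}(t)=t/4$ for $i\ne k$. So (a) gives the following rules for $t\ge t_c$, where the second rule for $i=k$ requires $t\ge T_0/\epsilon$:
\begin{align}
&\hat X_{q_iw_i}\le\epsilon\ \text{ if }Q_i\le0.499t,&&\hat X_{q_iw_i}\ge1-\epsilon\ \text{ if }Q_i\ge0.501t,\label{eq:q}\\
&p_i\text{ is home if }P_i\le0.248t,&&p_i\text{ is away if }P_i\ge0.251t.\label{eq:p}
\end{align}

\begin{lemma}\label{lem:pulse}
Let $T\ge T_0$, with $T\ge T_0/\epsilon$ if $i=k$. Suppose that $Q_i(T)\le0.002T$ and that $u_i\ge0.998$ on $[1.01T,2.8T]$. Let $T'$ be the first time from $T$ on at which $p_i$ is not home. Then $1.32T\le T'\le1.36T$, and $p_i$ is away on $[1.01T',2.8T']$. If moreover $u_i\le\epsilon$ on $[3.2T,T^+)$, then $p_i$ is home on $[3.2T',T^+]$.
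\end{lemma}
\begin{proof}
Rescale time so that $T=1$. For $t\ge1$ we have
\[
0.998(\min\{t,2.8\}-1.01)\le Q_i(t)\le t-0.998 .
\]
By \eqref{eq:q}, $\hat X_{q_iw_i}\le\epsilon$ on $[1,1.99]$ and $\hat X_{q_iw_i}\ge1-\epsilon$ on $[2.03,3.2]$. So $P_i$ grows at rate at least $0.997$ on $[1.01,1.99]$, and at rate at most $\epsilon$ on $[2.03,3.2]$.

On $[1,1.32]$ we have $P_i(t)\le t-0.998\le0.248t$, while $P_i(1.36)\ge0.997\cdot0.35>0.251\cdot1.36$. By \eqref{eq:p}, this locates $T'$ and shows that $P_i(T')>0.248T'$. Hence, for $t\in[1.01T',1.99]$,
\[
P_i(t)\ge0.248T'+0.997(t-T')\ge0.251t .
\]
For $t\in[1.99,2.8T']$ we have $P_i(t)\ge0.997\cdot0.98>0.251\cdot2.8\cdot1.36\ge0.251t$. So $p_i$ is away as claimed.

Under the last hypothesis, $P_i(t)\le1.032+\epsilon t$ for $t\le T^+$. This is at most $0.248t$ when $t\ge3.2T'\ge4.224$.
\end{proof}

\begin{theorem}\label{thm:exp}
For each $\alpha\in(0,1)$ there is a market with $n=62$ and deterministic rewards with the following property. Under tuning (I), and under tuning (II) with this $\alpha$, the probability that the strategies $X^t$ of EXP converge tends to zero as $\delta\to0$. For every sufficiently small $\delta$, we have $\liminf_{T\to\infty}R(T)/T>0$.
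\end{theorem}
\begin{proof}
We construct times $T_1,T_2,\ldots$ with $1.32\le T_j/T_{j-1}\le1.36$. Put $\tau_j=5^jt_c$ for $0\le j<k$, and $\tau_j=3.2T_{j-k}$ for $j\ge k$. Since $1.32^{30}>3200$, we then have $\tau_j\le\epsilon T_j$. We prove by induction on $j\ge0$ that
\begin{equation}\label{eq:ind}
u_{j+1}\le\epsilon\ \text{ on }[\tau_j,T_j),\qquad u_{j+1}\ge0.998\ \text{ on }[1.01T_j,2.8T_j].
\end{equation}

For $j=0$, the first part follows from (b). For $t\in[T_0,2.8T_0]$, parts (b) and (c) give
\[
Y_{p_ky}(t)\ge\tfrac12(1-3\epsilon)T_0,\qquad Y_{p_kw_1}(t)\le\tfrac14(1.8+2\epsilon)T_0 .
\]
So $p_k$ is away by (a), and the second part follows.

Let $j\ge1$. By \eqref{eq:ind} for $j-1$,
\begin{equation}\label{eq:rest}
P_j(t)\le Q_j(t)\le\tau_{j-1}+\epsilon t\qquad\text{for }t\le T_{j-1}.
\end{equation}
Thus Lemma \ref{lem:pulse} applies to index $j$ at time $T_{j-1}$. When $k$ divides $j$, its extra condition holds because $T_{k-1}\ge1.32^{29}T_0\ge T_0/\epsilon$. Let $T_j$ be the resulting time $T'$. The lemma gives the second part of \eqref{eq:ind}, and $p_j$ is home on $[T_{j-1},T_j)$. It remains to show that he is home on $[\tau_j,T_{j-1}]$.
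\begin{itemize}
\item If $j<k$, then \eqref{eq:rest} gives $P_j(t)\le0.201t$ on this interval, and \eqref{eq:p} applies.
\item If $j=k$, then \eqref{eq:rest} gives $P_k(t)\le2\epsilon t$. By \eqref{eq:pk}, for $t\ge3.2T_0$ the mean score of $w_1$ exceeds all his other mean scores by at least $0.01t$. So (a) applies.
\item If $j>k$, we use the last statement of Lemma \ref{lem:pulse} for index $j$, with $T=T_{j-k-1}$, $T'=T_{j-k}$ and $T^+=T_{j-1}$. Its hypothesis is the first part of \eqref{eq:ind} for $j-1$.
\end{itemize}
This completes the induction.

For every $j\equiv1\pmod k$, man $p_1$ is home just before $T_j$ and away on $[1.01T_j,2.8T_j]$. So $\hat X^t$ does not converge, and neither does $X^t$, since $\gamma^t\to0$. As $T_{j+k}\le1.36^kT_j$, the times at which $p_1$ is away have lower density at least an absolute positive constant. In each such round the proposals are not stable with conditional probability at least $1-\epsilon$. Fatou's lemma gives the claim about the regret.
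\end{proof}

\section{Conclusions}\label{sec:conclusion}

We showed that in the worst case over markets, the absence of coordination costs only a constant factor in learning a stable matching: the optimal regret is $\Theta(n\Delta^{-2}\log T)$ with or without it. Coordination does matter for selecting the man-optimal matching when the horizon is unknown. We also showed that EXP itself can fail to converge in general markets. Several questions remain.
\begin{itemize}
\item Our women know their rankings. It is open whether the optimal rate can be attained without coordination when they must learn as well, as in \cite{CGZ}.
\item With departures, Remark \ref{rem:depart} keeps the optimal coefficient of $\log T$ but multiplies the additive term by a large power of $n$. We do not know whether that factor can be removed.
\item Theorem \ref{thm:exp} covers the tunings (I) and (II). It does not exclude that some other schedule, such as one in which $t\eta^t$ grows extremely slowly, makes EXP converge in every market.
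\end{itemize}

\begin{thebibliography}{99}
\bibitem{GS} D. Gale and L. S. Shapley, ``College admissions and the stability of marriage,'' \emph{Amer. Math. Monthly}, vol. 69, pp. 9--15, 1962.
\bibitem{ES} S. R. Etesami and R. Srikant, ``Decentralized and uncoordinated learning of stable matchings: A game-theoretic approach,'' arXiv:2407.21294, 2024.
\bibitem{AGMRV} H. Ackermann, P. W. Goldberg, V. S. Mirrokni, H. R\"oglin, and B. V\"ocking, ``Uncoordinated two-sided matching markets,'' in \emph{Proc. ACM EC}, 2008.
\bibitem{ZWF} Y. Zhang, S. Wang, and Z. Fang, ``Matching in multi-arm bandit with collision,'' in \emph{Proc. NeurIPS}, 2022.
\bibitem{KL} F. Kong and S. Li, ``Player-optimal stable regret for bandit learning in matching markets,'' in \emph{Proc. SODA}, 2023.
\bibitem{BSS} S. Basu, K. A. Sankararaman, and A. Sankararaman, ``Beyond $\log^2(T)$ regret for decentralized bandits in matching markets,'' in \emph{Proc. ICML}, 2021.
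\bibitem{SBS} A. Sankararaman, S. Basu, and K. A. Sankararaman, ``Dominate or delete: Decentralized competing bandits in serial dictatorship,'' in \emph{Proc. AISTATS}, 2021.
\bibitem{MMS} C. Maheshwari, S. Sastry, and E. Mazumdar, ``Decentralized, communication- and coordination-free learning in structured matching markets,'' in \emph{Proc. NeurIPS}, 2022.
\bibitem{LRMJ} L. T. Liu, F. Ruan, H. Mania, and M. I. Jordan, ``Bandit learning in decentralized matching markets,'' \emph{J. Mach. Learn. Res.}, vol. 22, 2021.
\bibitem{SFM} V. Shah, B. L. Ferguson, and J. R. Marden, ``Learning optimal stable matches in decentralized markets with unknown preferences,'' arXiv:2409.04669, 2024.
\bibitem{MWXBH} A. Mirfakhar, X. Wang, M. Xu, H. Beyhaghi, and M. Hajiesmaili, ``Two-sided time-independent regret for matching markets with limited interviews,'' arXiv:2602.12224, 2026.
\bibitem{CGZ} J. Chen, M. Gao, and Z. Zhang, ``Decentralized dynamic stable matching,'' arXiv:2610.41912, 2026.
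\bibitem{RSS} J. Rosenski, O. Shamir, and L. Szlak, ``Multi-player bandits: A musical chairs approach,'' in \emph{Proc. ICML}, 2016.
\bibitem{FZLW} J. Fan, C. Zhao, S. Li, and S. Wang, ``Decentralized asynchronous multi-player bandits,'' arXiv:2509.25824, 2025.
\bibitem{LMB} M. Laveau et al., ``Self-stabilizing distributed stable marriage,'' in \emph{Proc. SSS}, 2017.
\bibitem{Sh} L. S. Shapley, ``Some topics in two-person games,'' in \emph{Advances in Game Theory}, Princeton Univ. Press, 1964.
\bibitem{GI} D. Gusfield and R. W. Irving, \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{LS} T. Lattimore and C. Szepesv\'ari, \emph{Bandit Algorithms}. Cambridge Univ. Press, 2020.
\bibitem{Fr} D. A. Freedman, ``On tail probabilities for martingales,'' \emph{Ann. Probab.}, vol. 3, pp. 100--118, 1975.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:cool}}

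We choose $\xi$ small depending on $\alpha$, then $\lambda\le\epsilon\xi$ small depending on $\xi$, and then let $\delta\to0$. Write $\gamma(t)=\gamma^{\lfloor t\rfloor+1}$ and $g(t)=t\eta^{\lfloor t\rfloor+1}$. Since $X^1$ is uniform, we may set $\gamma^1=1$. Then $\gamma^t$ is nonincreasing for small $\delta$.

Under (I), let $t_1$ be the larger root of $t=J\log t$. Under (II), let $t_1$ solve $c_1t^{1-\alpha}/\log(t/\sqrt\delta)=1/\lambda$. The left side of this equation has logarithmic derivative at least $(1-\alpha)/2$ with respect to $\log t$, for $t\ge1$ and small $\delta$. In both cases $t_1\to\infty$. Put $t_c=10^5t_1$. For small $\delta$,
\begin{equation}\label{eq:cold}
g(t)\ge1/(2\lambda)\ \text{ for }t\ge t_1,\qquad\gamma(t)\le\epsilon/2\ \text{ for }t\ge t_c .
\end{equation}
Under (I), the second bound follows from $\gamma(st_1)\le s^{-1}(1+\log s/\log t_1)$ for $s\ge1$.

\emph{Noise.} At integer times, $\hat L^t_{mw}-Y_{mw}(t)$ is a martingale. Up to time $t$, its increments and their conditional variances are at most $n/\gamma^t$. Freedman's inequality \cite{Fr} states that a martingale starting at zero, with increments at most $a$ in absolute value and total conditional variance at most $V$, exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2(V+ax)))$. With $\nu=\lambda/4$, it gives
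\[
\PP\big\{|\hat L^t_{mw}-Y_{mw}(t)|\ge\nu t/2\big\}\le2\exp\big(-\nu^2t\gamma^t/(16n)\big).
\]
For $t\ge t_1/3$ we have $t\gamma^t\ge\frac J3\log t$ under (I), and $t\gamma^t=c_2t^{1-\beta}$ under (II). By a union bound, with probability tending to one,
\begin{equation}\label{eq:noise}
|\hat L^{\lfloor t\rfloor}_{mw}-Y_{mw}(t)|\le\lambda t/4\qquad\text{for all }m,w\text{ and }t\ge t_1/2 .
\end{equation}
Assume \eqref{eq:noise} from now on. By \eqref{eq:cold}, for $t\ge t_c$ the total probability in (a) is at most $\epsilon/2+n\exp(-\epsilon\xi/(4\lambda))$. This is at most $\epsilon$ for small $\lambda$, which proves (a).

\emph{The man $d$.} Put $f=\hat X_{dy}$ and $F(t)=\int_0^tf$. We have $Y_{dz}(t)=t$ and $Y_{dy}(t)=(1-\lambda)t$, and his other mean scores are at most $\epsilon t$. So for $t\ge t_1/2$ his largest score is that of $z$, and \eqref{eq:noise} gives
\[
\tfrac1n\exp(-3\lambda g/2)\le f\le\tfrac\gamma n+\exp(-\lambda g/2).
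\]
Also $f\ge\gamma/n$ at all times. Since $f\to0$, there is a first time $T_0\ge t_1$ with $F(T_0)\le(1+\epsilon)\xi T_0$. This gives (c) for $\xi\le\epsilon/2$. Write $s=T_0/t_1$. We claim that
\begin{equation}\label{eq:claim}
s\ge1/(20n\xi),\qquad f(t)\le\xi/2\ \text{ for }t\ge T_0 .
\end{equation}

Under (I) we have $\gamma(t)\ge\frac12\min\{1,t_1/t\}$. Hence $2\xi s\ge F(T_0)/t_1\ge(1+\log s)/(2n)$, which gives the first claim. It also gives
\[
\frac{\gamma(T_0)}n\le\frac1{ns}\Big(1+\frac{\log s}{\log t_1}\Big)\le4\xi\Big(\frac1{1+\log s}+\frac1{\log t_1}\Big)\le\frac\xi4
\]
for small $\xi$ and $\delta$. Since $g(t)\ge\sqrt t/2$ for $t\ge t_1$, the second claim follows.

Under (II) we have $g\le1/\lambda$ on $[t_1/2,t_1]$. Hence $2\xi s\ge F(t_1)/t_1\ge1/(10n)$, which gives the first claim. For $t\ge T_0$ and small $\delta$, we have $\gamma(t)\le\xi/4$ and $g(t)\ge s^{(1-\alpha)/2}/(2\lambda)$. So
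\[
f(t)\le\tfrac\xi4+\exp\big(-\tfrac14(20n\xi)^{-(1-\alpha)/2}\big)\le\tfrac\xi2
\]
for small $\xi$. This proves \eqref{eq:claim}. In particular, $T_0\ge5^kt_c/\epsilon$ for small $\xi$.

\emph{The man $b$.} We have $Y_{by}(t)-Y_{bw_1}(t)=\xi t-F(t)$. On $[t_c,T_0)$ this is less than $-\epsilon\xi t$, by the definition of $T_0$. For $t\ge1.01T_0$, \eqref{eq:claim} gives
\[
F(t)\le(1+\epsilon)\xi T_0+\tfrac\xi2(t-T_0)\le(1-\epsilon)\xi t,
\]
so the difference is at least $\epsilon\xi t$. His other mean scores are at most $\epsilon t$. Part (b) now follows from (a). \qed

\end{document}
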